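# A short construction of the continuum polymer measure of the critical 2d stochastic heat flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clark and Mian proved that Gaussian-smoothed products of the critical 2d stochastic heat flow converge, and that their limits are the marginals of a random measure on continuous paths. We give a short, self-contained proof. One Fourier inequality shows that the smoothing error is small uniformly in the regularization of the noise. The polymer measure is then obtained directly, as a positive operator on $L^1$ of Wiener measure. The Chapman–Kolmogorov relation comes out as a corollary, and we also obtain convergence of the regularized polymer measures.

## 1. Setting and theorem

Let $g_\tau(x)=(2\pi\tau)^{-1}e^{-|x|^2/2\tau}$ on $\mathbb R^2$. Fix $j\in C_c^\infty(\mathbb R^2)$ with $\int j=1$, and put
$$J(x)=\int j(y)j(x+y)\,dy,\qquad J_\varepsilon=\varepsilon^{-2}J(\cdot/\varepsilon).$$
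Thus $J$ is even and has integral one. Let $\xi_\varepsilon$ be space-time white noise mollified in space by $\varepsilon^{-2}j(\cdot/\varepsilon)$. It is white in time, with spatial covariance $J_\varepsilon$.

The critical window with parameter $\vartheta\in\mathbb R$ is
$$\beta_\varepsilon=\frac{2\pi}{\log(1/\varepsilon)}\Big(1+\frac{\vartheta+c_J+o(1)}{2\log(1/\varepsilon)}\Big),$$
where $c_J$ depends only on $J$. We use only the consequence that, for some constant $C_0$ and all small $\varepsilon$,
$$\frac1{\beta_\varepsilon}\ \ge\ \frac1{2\pi}\log\frac1\varepsilon-C_0. \tag{1}$$

For $I=[s,t]$, let $\Gamma_I=C(I,\mathbb R^2)$, and let $W_I$ be Wiener measure on $\Gamma_I$ with starting point distributed according to Lebesgue measure. The regularized polymer measure is $M^\varepsilon_I(dp)=\mathcal E^\varepsilon_I(p)\,W_I(dp)$, where
$$\mathcal E^\varepsilon_I(p)=\exp\Big\{\sqrt{\beta_\varepsilon}\int_s^t\xi_\varepsilon(r,p(r))\,dr-\tfrac12\beta_\varepsilon J_\varepsilon(0)(t-s)\Big\}.$$
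Its mean is $W_I$. Its image under $p\mapsto(p(s),p(t))$ is the regularized flow $Z^\varepsilon_{s,t}(dx,dy)$.

**Standing hypothesis, as in [CM].** The family $Z=(Z_{s,t})_{0\le s<t}$ of locally finite random measures on $\mathbb R^2\times\mathbb R^2$ is the limit of $Z^\varepsilon$ along some sequence $\varepsilon\to0$, in finite-dimensional distributions for the vague topology. From now on $\varepsilon$ runs through this sequence. We write $\mathcal F_A=\sigma(Z_{a,b}:(a,b)\subset A)$.

For a partition $P=\{s=t_0<\dots<t_m=t\}$ of $I$, put $\tau_i=t_i-t_{i-1}$ and $\Pi_P(p)=(p(t_0),\dots,p(t_m))$. For $\delta>0$, the smoothed product $Z_P^\delta=Z_{t_0,t_1}\circ_\delta\cdots\circ_\delta Z_{t_{m-1},t_m}$ is the measure on $(\mathbb R^2)^{m+1}$ given by
$$Z_P^\delta(\varphi)=\int\varphi(x_0,\dots,x_m)\,Z_{t_0,t_1}(dx_0,dx_1)\prod_{i=1}^{m-1}g_\delta(x_i-y_i)\,Z_{t_i,t_{i+1}}(dy_i,dx_{i+1}). \tag{2}$$
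Define $Z_P^{\varepsilon,\delta}$ in the same way from $Z^\varepsilon$.

Call $\varphi$ *admissible* if it is bounded, Borel, and vanishes when $|x_0|+|x_m|$ is large. Every $\varphi\in C_c$ is admissible.

> **Theorem.** For each $I=[s,t]$ there is an $\mathcal F_I$-measurable random measure $M_I$ on $\Gamma_I$, finite on bounded sets, with the following properties.
>
> **(i)** For every partition $P$ of $I$ and every admissible $\varphi$,
> $$Z_P^\delta(\varphi)\longrightarrow M_I(\varphi\circ\Pi_P)\quad\text{in }L^2\text{ as }\delta\to0.$$
> This property determines $M_I$ almost surely.
>
> **(ii)** $\mathbb E M_I=W_I$.
>
> **(iii)** For finitely many intervals $I_k$ and functions $F_k\in L^1(W_{I_k})$, the vector $(M^\varepsilon_{I_k}(F_k))_k$ converges in law to $(M_{I_k}(F_k))_k$.

By (i), $Z^\delta_P$ converges vaguely in $L^2$ to a random measure $Z_P$, and $M_I\circ\Pi_P^{-1}=Z_P$ almost surely for every $P$. These two statements are the main theorem of Clark and Mian [CM, Theorems 2.8 and 2.11].

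Now apply (i) with $m=2$ and $\varphi=\psi(x_0,x_2)$, and also with $m=1$ and $\varphi=\psi$. This gives their Chapman–Kolmogorov relation [CM, Proposition 2.5]: for $\psi\in C_c(\mathbb R^4)$ and $r<s<t$,
$$\int\psi(x,w)\,Z_{r,s}(dx,dy)\,g_\delta(y-z)\,Z_{s,t}(dz,dw)\longrightarrow Z_{r,t}(\psi)\quad\text{in }L^2.$$

## 2. Previous work and what is new

Bertini and Cancrini [BC] found the critical window, proved tightness, and computed the limiting second moment. Higher moments are due to Caravenna, Sun and Zygouras [CSZ19] and to Gu, Quastel and Tsai [GQT]. The stochastic heat flow was constructed in [CSZ23]. Tsai [T] characterized it by axioms and proved that the mollified equation converges to it. These works show that the standing hypothesis can be met. Our proof of the theorem does not use them.

I know of two earlier routes to the polymer measure. Both follow the one-dimensional plan of [AKQ]: first construct consistent marginals, then extend them to paths.

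* **Clark and Mian [CM].** They prove that the smoothed product is continuous in a weighted topology, and deduce a conditional expectation formula. They obtain the marginals from a martingale and from estimates on the explicit limiting second-moment kernel. They prove consistency and continuity in the partition, and finish with Kolmogorov's extension theorem and a path-continuity argument.
* **Tsai [T, §2].** He constructs the marginals from the limiting delta-Bose semigroups. This allows general mollifiers and gives convergence in every $L^n$, which we do not pursue. His treatment of the Chapman–Kolmogorov relation uses moments up to order four [T, Remark 1.4]. In the later account of Clark and Tsai [CT, §2.1], the extension to paths is still that of [CM].

The present proof has two new ingredients.

1. **A smoothing estimate that is uniform in $\varepsilon$** (Lemma 1). It is proved directly from (1). We need neither the convergence of the second-moment semigroup, nor a formula for its limit, nor any higher moment.
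2. **Construction of $F\mapsto M_I(F)$ on all of $L^1(W_I)$ at once.** Consistency of the marginals is then automatic, and the measure lives on continuous paths from the outset. No weighted topology, martingale, continuity in the partition, projective limit or path-regularity estimate is needed.

The complete proof is in Sections 3 and 4 and uses only textbook results. I am not aware of an earlier statement of (iii). Section 5, which is not needed for the theorem, recovers further properties proved in [CM]. We do not reprove the results on intersection times of the deterministic second-moment measure, which [CM] deduces from its authors' earlier work.

Several ideas are borrowed. Writing the second moment of a smoothed product as a product of two-particle operators is done in [CM] and [T]. The first bound in Lemma 1 is known; see [BC, GQT]. The proof of that lemma uses the rank-one picture of a point interaction [AGHH, Chapter I.5] and a logarithmic Cauchy–Schwarz estimate in the style of [BG]. Step 4 below is the classical construction of regular conditional distributions.

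## 3. The uniform estimate

Let $G_\delta$ be convolution with $g_\delta$ on $L^2(\mathbb R^2)$. On $L^2(\mathbb R^2\times\mathbb R^2)$, define
$$H_\varepsilon=-\tfrac12\Delta_x-\tfrac12\Delta_{x'}-\beta_\varepsilon J_\varepsilon(x-x'),\qquad Q^\varepsilon_\tau=e^{-\tau H_\varepsilon}.$$
The potential is bounded, so $H_\varepsilon$ is self-adjoint on $H^2(\mathbb R^4)$.

**Lemma 1.** *There is $\lambda<\infty$ such that, for all small $\varepsilon$ and all $\tau,\delta>0$,*
$$\|Q^\varepsilon_\tau\|\le e^{\lambda\tau},\qquad \|(1-G_\delta)^{\otimes2}Q^\varepsilon_\tau\|\le\delta^{1/4}\tau^{-1/2}e^{\lambda\tau}.$$

*Proof.* We use the unitary Fourier transform, so $\hat J(0)=1/2\pi$. For $\lambda\ge1$ put
$$w(k)=|k|^2-|k|+\lambda\ \ge\ \tfrac12(|k|^2+\lambda).$$
We claim that, for a suitable $\lambda$ and all small $\varepsilon$,
$$\beta_\varepsilon\int J_\varepsilon u^2\le\int w\,|\hat u|^2\qquad\text{for all real }u\in H^1(\mathbb R^2). \tag{3}$$

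Since $\int J_\varepsilon=1$,
$$\int J_\varepsilon u^2=\Big(\int J_\varepsilon u\Big)^2+\frac12\iint J_\varepsilon(x)J_\varepsilon(y)\big(u(x)-u(y)\big)^2dx\,dy.$$
The last term is at most $C_1\int|\nabla u|^2$, with $C_1$ depending only on $J$. For $\varepsilon=1$ this is Poincaré's inequality on a disc containing the support of $J$. The general case follows because $\int|\nabla u|^2$ is scale invariant in two dimensions. Applying Plancherel and Cauchy–Schwarz to the first term, and using $|k|^2\le 2w$, we get
$$\int J_\varepsilon u^2\le(L+2C_1)\int w\,|\hat u|^2,\qquad L=\int\frac{|\hat J(\varepsilon k)|^2}{w(k)}\,dk.$$

Since $\hat J$ is a Schwartz function,
$$|\hat J(k)|^2\le(2\pi)^{-2}\mathbf 1_{|k|\le1}+C\min(|k|,|k|^{-1}).$$
The second summand contributes at most $2C\int\min(|\varepsilon k|,|\varepsilon k|^{-1})\,|k|^{-2}dk=8\pi C$ to $L$. For the first summand, use
$$\frac1{w(k)}\le\frac1{|k|^2+\lambda}+\frac{2|k|}{(|k|^2+1)^2},$$
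whose last term is integrable on $\mathbb R^2$. Hence, with $C_2$ independent of $\varepsilon$ and $\lambda$,
$$L\le\frac1{(2\pi)^2}\int_{|k|\le1/\varepsilon}\frac{dk}{|k|^2+\lambda}+C_2=\frac1{2\pi}\log\frac1\varepsilon+\frac1{4\pi}\log\Big(\varepsilon^2+\frac1\lambda\Big)+C_2.$$
Fix $\lambda$ so large that $\frac1{4\pi}\log\frac2\lambda\le-(C_0+2C_1+C_2)$. For small $\varepsilon$, (1) then gives $L+2C_1\le1/\beta_\varepsilon$. This proves (3).

Inequality (3) says that $-\Delta-\beta_\varepsilon J_\varepsilon+\lambda\ge\sqrt{-\Delta}$ as quadratic forms. The same holds for every translate of $J_\varepsilon$. Apply this in $x$ for fixed $x'$, then in $x'$ for fixed $x$, and average:
$$\langle v,(H_\varepsilon+\lambda)v\rangle\ge\iint\frac{|k|+|k'|}2\,|\hat v(k,k')|^2\,dk\,dk'. \tag{4}$$
In particular $H_\varepsilon+\lambda\ge0$, which gives the first bound.

The Fourier multiplier $a(k)=1-e^{-\delta|k|^2/2}$ of $1-G_\delta$ satisfies $0\le a(k)\le\min(1,\sqrt\delta\,|k|)$. Hence $a(k)^2a(k')^2\le\sqrt\delta\,(|k|+|k'|)/2$. By (4) and the spectral theorem, for $\|v\|=1$,
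$$\|(1-G_\delta)^{\otimes2}Q_\tau^\varepsilon v\|^2\le\sqrt\delta\,\langle Q_\tau^\varepsilon v,(H_\varepsilon+\lambda)Q_\tau^\varepsilon v\rangle\le\sqrt\delta\,\sup_{E\ge0}Ee^{-2\tau(E-\lambda)}\le\frac{\sqrt\delta}{\tau}\,e^{2\lambda\tau}.\qquad\square$$

We discard the finitely many $\varepsilon$ to which Lemma 1 does not apply. For random variables, $\|\cdot\|_q$ denotes the $L^q$ norm. A *product function* is a function $\varphi=f_0\otimes\dots\otimes f_m$ in which every $f_i$ is bounded and Borel, and $f_0,f_m$ have bounded support.

**Lemma 2.** *For each partition $P$ of $I$ and each product function $\varphi$, there is $C$, independent of $\varepsilon$ and $\delta$, such that*
$$\|M_I^\varepsilon(\varphi\circ\Pi_P)\|_2\le C,\qquad\|M_I^\varepsilon(\varphi\circ\Pi_P)-Z_P^{\varepsilon,\delta}(\varphi)\|_2\le C\delta^{1/8}.$$

*Proof.* Let $z_i(x,y)$ be the density of $Z^\varepsilon_{t_{i-1},t_i}$. It equals $g_{\tau_i}(y-x)$ times the average of $\mathcal E^\varepsilon_{[t_{i-1},t_i]}$ over Brownian bridges from $x$ to $y$. The $z_i$ are independent. Since
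$$\mathbb E\big[\mathcal E^\varepsilon_{[a,b]}(p)\,\mathcal E^\varepsilon_{[a,b]}(q)\big]=\exp\Big\{\beta_\varepsilon\int_a^bJ_\varepsilon(p(r)-q(r))\,dr\Big\},$$
the Feynman–Kac formula shows that $\mathbb E[z_i(x,y)z_i(x',y')]$ is the kernel of $Q^\varepsilon_{\tau_i}$.

Regard the $z_i$ as integral operators and $f_1,\dots,f_{m-1}$ as multiplication operators. For $A_i\in\{1,\,G_\delta,\,1-G_\delta\}$ put
$$X(A_1,\dots,A_{m-1})=\langle f_0,\ z_1\,(f_1A_1z_2)\cdots(f_{m-1}A_{m-1}z_m)\,f_m\rangle.$$
By independence,
$$\mathbb EX^2=\big\langle f_0^{\otimes2},\ Q^\varepsilon_{\tau_1}\,(f_1^{\otimes2}A_1^{\otimes2}Q^\varepsilon_{\tau_2})\cdots(f_{m-1}^{\otimes2}A_{m-1}^{\otimes2}Q^\varepsilon_{\tau_m})\,f_m^{\otimes2}\big\rangle. \tag{5}$$
Fubini's theorem applies because the right side stays finite when each $f_i$ is replaced by $|f_i|$ and $1-G_\delta$ by $1+G_\delta$.

Every $A_i$ has norm at most one, so Lemma 1 gives
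$$\mathbb EX^2\le C\ \text{ always},\qquad\mathbb EX^2\le C\delta^{1/4}\ \text{ if some }A_i=1-G_\delta. \tag{6}$$
The weight $\mathcal E^\varepsilon_I$ factors over the intervals of $P$, so the Markov property gives $M_I^\varepsilon(\varphi\circ\Pi_P)=X(1,\dots,1)$. By definition, $Z_P^{\varepsilon,\delta}(\varphi)=X(G_\delta,\dots,G_\delta)$. Their difference telescopes into $m-1$ terms of the form $X(1,\dots,1,1-G_\delta,G_\delta,\dots,G_\delta)$, and (6) finishes the proof. $\square$

## 4. Proof of the theorem

### Passing to the limit

The flows $Z^\varepsilon$ and $Z$ need not be defined on the same probability space, so we introduce some notation. An *observable* $h(Z)$ is a continuous real function of finitely many variables $Z_{a,b}(\psi)$ with $\psi\in C_c(\mathbb R^4)$. By hypothesis, $h(Z^\varepsilon)\to h(Z)$ in law.

Write $Y^\varepsilon\rightsquigarrow Y$ if for every $\eta>0$ there is an observable $h$ such that
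$$\sup_\varepsilon\mathbb E\big[1\wedge|Y^\varepsilon-h(Z^\varepsilon)|\big]\le\eta\qquad\text{and}\qquad\mathbb E\big[1\wedge|Y-h(Z)|\big]\le\eta.$$
This relation obeys three rules.

* **(R1)** It implies $Y^\varepsilon\to Y$ in law, as one sees by testing with bounded Lipschitz functions. Hence $\|Y\|_q\le\sup_\varepsilon\|Y^\varepsilon\|_q$, nonnegativity passes to $Y$, and $\mathbb EY^\varepsilon\to\mathbb EY$ if the $Y^\varepsilon$ are bounded in $L^2$.
* **(R2)** It is preserved by linear combinations. In particular, the sequence $Y^\varepsilon$ determines $Y$ almost surely, since $0\rightsquigarrow Y-Y'$ forces $Y=Y'$ by (R1).
* **(R3)** If $Y_n^\varepsilon\rightsquigarrow Y_n$ for every $n$, $\sup_\varepsilon\|Y_n^\varepsilon-Y^\varepsilon\|_1\to0$ and $\|Y_n-Y\|_1\to0$, then $Y^\varepsilon\rightsquigarrow Y$. This follows from the triangle inequality.

Independence is preserved by limits in law, so the $\sigma$-fields $\mathcal F_I$ of non-overlapping intervals are independent. Also, $Z^\varepsilon_{a,b}(\psi)$ is bounded in $L^2$ for $\psi\in C_c$, by Lemma 2 with $m=1$. Therefore
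$$\mathbb EZ_{a,b}=\mathbb EZ^\varepsilon_{a,b}=g_{b-a}(y-x)\,dx\,dy.$$

Fix $I=[s,t]$ and drop it from the notation for $M^\varepsilon$, $W$ and $\Gamma$.

### Step 1. Smoothed products pass to the limit

Let $\varphi$ be admissible and fix $\delta>0$. Formula (2) integrates the function $\Phi=\varphi\prod_i g_\delta(x_i-y_i)$ against $\bigotimes_iZ_{t_{i-1},t_i}$. By independence, this random measure and its regularized versions all have the same mean $\nu$, and $\Phi\in L^1(\nu)$.

Approximate $\Phi$ within $\eta$ in $L^1(\nu)$ by a finite sum of tensor products of functions in $C_c(\mathbb R^4)$. The integral of such a sum is an observable. The approximation error has $L^1$ norm at most $\eta$, both for $Z$ and for every $Z^\varepsilon$. Thus
$$Z_P^{\varepsilon,\delta}(\varphi)\rightsquigarrow Z_P^\delta(\varphi).$$

### Step 2. Removing the smoothing

Let $\varphi$ be a product function. By Lemma 2, Step 1, (R1) and (R2), each $Z_P^\delta(\varphi)$ is in $L^2$ and
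$$\|Z_P^\delta(\varphi)-Z_P^{\delta'}(\varphi)\|_2\le C\big(\delta^{1/8}+\delta'^{1/8}\big).$$
So $Z_P^\delta(\varphi)$ converges in $L^2$ as $\delta\to0$, and the limit may be taken $\mathcal F_I$-measurable. By Lemma 2 and (R3),
$$M^\varepsilon(\varphi\circ\Pi_P)\rightsquigarrow\lim_{\delta\to0}Z_P^\delta(\varphi). \tag{7}$$
The left side is bounded in $L^2$ and has mean $W(\varphi\circ\Pi_P)$. By (R1), the right side has the same mean.

### Step 3. Extension to $L^1(W)$

Let $\mathcal D$ be the set of $F\in L^1(W)$ for which $M^\varepsilon(F)\rightsquigarrow Y$ for some $\mathcal F_I$-measurable $Y$ with $\mathbb EY=W(F)$. By (R2), $\mathcal D$ is a linear space and $TF:=Y$ is a well-defined linear map on it. By (R1), $T$ is positive and
$$\|TF\|_1\le\sup_\varepsilon\|M^\varepsilon(F)\|_1\le W(|F|). \tag{8}$$

The space $\mathcal D$ is closed. Indeed, suppose $F_n\in\mathcal D$ and $F_n\to F$ in $L^1(W)$. Then $TF_n$ converges in $L^1$ by (8), and $\sup_\varepsilon\|M^\varepsilon(F_n-F)\|_1\le W(|F_n-F|)\to0$. So $F\in\mathcal D$ by (R3).

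By (7), $\mathcal D$ contains the indicator of every cylinder set
$$\{p:\ p(t_i)\in B_i\text{ for }0\le i\le m\},$$
where $P$ is any partition of $I$, the $B_i$ are Borel, and $B_0,B_m$ are bounded. These sets have finite measure. They form a $\pi$-system that generates the Borel $\sigma$-field and contains a sequence increasing to $\Gamma$. Their indicators therefore span a dense subspace, and $\mathcal D=L^1(W)$.

### Step 4. The operator $T$ is a random measure

For $n\ge0$, the set $\{p:n\le|p(s)|<n+1\}$ is an uncountable Borel set of finite $W$-measure. Map it onto $[n,n+1)$ by a Borel isomorphism. This identifies $\Gamma$ with $[0,\infty)$ so that $W[0,x]<\infty$ for all $x$, and every bounded set of paths lies in some $[0,x]$.

For rational $q\ge0$, choose an $\mathcal F_I$-measurable version $N(q)$ of $T\mathbf 1_{[0,q]}$. Outside one null set, $N$ is finite, nonnegative and nondecreasing. Set $N=0$ on that null set. Let $M$ be the Lebesgue–Stieltjes measure with
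$$M[0,x]=\inf_{q>x}N(q).$$
It is $\mathcal F_I$-measurable and finite on bounded sets.

By (8), $N(q)\to T\mathbf 1_{[0,x]}$ in $L^1$ as $q\downarrow x$. So $M[0,x]=T\mathbf 1_{[0,x]}$ almost surely for each $x$. Taking expectations gives $\mathbb EM=W$, which is (ii).

The maps $F\mapsto M(F)$ and $T$ are now two $L^1$-contractions that agree on the functions $\mathbf 1_{[0,x]}$. Hence they are equal, and
$$M^\varepsilon(F)\rightsquigarrow M(F)\qquad\text{for every }F\in L^1(W). \tag{9}$$
Part (iii) follows from (9), (R1), (R2) and the Cramér–Wold device.

### Step 5. General test functions

Comparing (7) with (9) proves (i) for product functions, and hence for their linear combinations.

Put $Z_P^0=M\circ\Pi_P^{-1}$. For $0\le\delta\le1$, the mean of $Z_P^\delta$ has density
$$\rho_\delta=g_{\tau_1}(x_1-x_0)\prod_{i=2}^mg_{\tau_i+\delta}(x_i-x_{i-1})\ \le\ C_P\,\rho_1,$$
because $g_{\tau+\delta}\le(1+1/\tau)\,g_{\tau+1}$. Linear combinations of product functions are dense in $L^1(\rho_1\,dx)$. It follows that $Z_P^\delta(\varphi)\to Z_P^0(\varphi)$ in $L^1$ for every admissible $\varphi$.

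Moreover, $|\varphi|\le\chi$ for a product function $\chi=c\,\mathbf 1_B\otimes1\otimes\dots\otimes1\otimes\mathbf 1_B$. Thus $|Z_P^\delta(\varphi)|\le Z_P^\delta(\chi)$, and the right side converges in $L^2$. So the squares $Z_P^\delta(\varphi)^2$ are uniformly integrable along any sequence $\delta\to0$, and the convergence holds in $L^2$.

Finally, (i) determines $M$ almost surely on the cylinder sets built from rational rectangles and times in $(I\cap\mathbb Q)\cup\{s,t\}$. These countably many sets determine the measure. This completes the proof. $\blacksquare$

## 5. Further properties

The following properties from [CM, Propositions 2.3 and 2.12–2.14] now have short proofs.

### Shift invariance

The law of $M_I^\varepsilon$ is invariant under shifts of space and, after relabelling the interval, of time. By (iii), so is the law of $M_I$.

### Second moment

Here alone we use a known fact about the flow [BC, CSZ19, GQT]. In the critical window, the measure $\mathbb E[Z_{a,b}(dx,dy)Z_{a,b}(dx',dy')]$ has a density $Q^\vartheta_{b-a}(x,x';y,y')$. This density is the kernel of a bounded operator on $L^2(\mathbb R^4)$, the two-particle point-interaction semigroup.

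For product functions $\varphi,\varphi'$, independence gives the analogue of (5) for $\mathbb E[Z_P^\delta(\varphi)Z_P^\delta(\varphi')]$. In it, $Q^\vartheta$ replaces $Q^\varepsilon$, $f_i\otimes f_i'$ replaces $f_i^{\otimes2}$, and every $A_i$ is $G_\delta$. Let $\delta\to0$, using (i) and the strong convergence $G_\delta^{\otimes2}\to1$. We find that the $P$-marginal of $\mathbb E[M_I\otimes M_I]$ has density
$$\prod_{i=1}^mQ^\vartheta_{\tau_i}(x_{i-1},x'_{i-1};x_i,x'_i).$$
These marginals characterize the measure $\mathbf Q^\vartheta_{[s,t]}$ of [CM].

### Conditional expectation

The relation $\rightsquigarrow$ is preserved by products, because the sequences involved are tight and multiplication is uniformly continuous on bounded sets. Hence, for non-overlapping intervals $I,I'$,
$$(M_I^\varepsilon\otimes M_{I'}^\varepsilon)(K)\rightsquigarrow(M_I\otimes M_{I'})(K)\qquad\text{for all }K\in L^1(W_I\otimes W_{I'}). \tag{10}$$
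Indeed, this holds for sums of tensor products by (9). It extends to all $K$ by (R3), since all these product measures have mean $W_I\otimes W_{I'}$.

Let $r<s<t<u$ and $F\in L^1(W_{[r,u]})$. For $p\in\Gamma_{[r,s]}$ and $q\in\Gamma_{[t,u]}$, let $\bar F(p,q)$ be $g_{t-s}(q(t)-p(s))$ times the average of $F$ over the paths obtained by joining $p$ to $q$ with a Brownian bridge. Then
$$\mathbb E\big[M_{[r,u]}(F)\,\big|\,\mathcal F_{[0,s]\cup[t,\infty)}\big]=(M_{[r,s]}\otimes M_{[t,u]})(\bar F). \tag{11}$$

Both sides are $L^1$-contractions in $F$, so it suffices to treat bounded $F$ with bounded support. Averaging over the noise in $(s,t)$ replaces $\mathcal E^\varepsilon_{[s,t]}$ by $1$. This turns $M^\varepsilon_{[r,u]}(F)$ into $(M^\varepsilon_{[r,s]}\otimes M^\varepsilon_{[t,u]})(\bar F)$.

The difference $D^\varepsilon$ of these two variables is therefore bounded in $L^2$, by Lemma 2. It satisfies $\mathbb E[D^\varepsilon h(Z^\varepsilon)]=0$ for every bounded observable $h$ that involves only intervals in $[0,s]\cup[t,\infty)$. By (9), (10) and (R1), this identity passes to the limit. The monotone class theorem then gives (11).

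### Concatenation

Let $r<s<t$. On $\Gamma_{[r,s]}\times\Gamma_{[s,t]}$, put
$$\Lambda_\delta(dp,dq)=M_{[r,s]}(dp)\,g_\delta(p(s)-q(s))\,M_{[s,t]}(dq).$$
Let $\Lambda_0$ be the image of $M_{[r,t]}$ under cutting the path at time $s$. Then $\Lambda_\delta(K)\to\Lambda_0(K)$ in $L^1$ for every bounded continuous $K$ with bounded support.

To see this, take a partition of $[r,t]$ containing $s$ and functions $f_i\in C_c(\mathbb R^2)$, and put
$$K'(p,q)=\prod_{t_i\le s}f_i(p(t_i))\prod_{t_i>s}f_i(q(t_i)).$$
Apply (6) with $A_i=1-G_\delta$ at time $s$ and $A_i=1$ elsewhere. With (9) and (10), this gives $\|\Lambda_\delta(K')-\Lambda_0(K')\|_2\le C\delta^{1/8}$.

Linear combinations $K''$ of such functions are dense in $L^1(\mathbb E\Lambda_0)$. The measure $\mathbb E\Lambda_\delta$ is obtained from $\mathbb E\Lambda_0$ by translating $q$ by an independent vector with density $g_\delta$. Dominated convergence therefore gives $\mathbb E\Lambda_\delta(|K-K''|)\to\mathbb E\Lambda_0(|K-K''|)$. This limit can be made arbitrarily small, which proves the claim.
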